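\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\dlangle}{\langle\!\langle}
\newcommand{\drangle}{\rangle\!\rangle}

\title{A short proof of Bacher's theorem on exponentials\\
of exponential generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract: Bacher proved that a power series without constant term over
a subfield of $\overline{\F}_p$ is rational, respectively algebraic, exactly
when its exponential for the shuffle product is. We give a short proof which
treats both implications together. Its main point is that the series obtained
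by keeping every $p^f$-th coefficient of the exponential satisfies a
first-order differential equation taken from a finite list. The method also
lowers Bacher's doubly exponential bounds to simply exponential ones.}

\section{Introduction}

Let $\K$ be a field and let $\m=X\K[[X]]$. The rule for multiplying
exponential generating series, transported to ordinary power series, gives
the \emph{shuffle product}
\begin{equation}\label{shuffle}
\Big(\sum_{n\ge0}\beta_nX^n\Big)\sh\Big(\sum_{n\ge0}\gamma_nX^n\Big)
=\sum_{n\ge0}\Big(\sum_{j=0}^n\binom nj\beta_j\gamma_{n-j}\Big)X^n
\end{equation}
on $\K[[X]]$. The exponential can be transported in the same way. The identity
\begin{equation}\label{defexp}
\exp\Big(\sum_{n\ge1}\alpha_n\frac{T^n}{n!}\Big)
=\sum_{n\ge0}\varepsilon_n\frac{T^n}{n!}
\end{equation}
defines polynomials $\varepsilon_n$ in $\alpha_1,\dots,\alpha_n$. Their
coefficients are integers, a fact going back to Hurwitz \cite{H} and recalled
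in Section~\ref{secexp}. Evaluating them in $\K$ yields a bijection
$${\exp}_!:\m\longrightarrow1+\m,\qquad
\sum_{n\ge1}\alpha_nX^n\longmapsto\sum_{n\ge0}\varepsilon_nX^n,$$
whose inverse is written ${\log}_!$.

Our purpose is to reprove the two main results of Bacher's paper \cite{B2},
numbered 1.1 and 1.3 there. The words rational and algebraic always refer to
the usual product of power series.

\begin{thm}[Bacher]\label{thmrat}
For a field $\K\subset\overline{\F}_p$ and $A\in\m$, these conditions are
equivalent:

(i) $A$ is rational.

(ii) ${\exp}_!(A)$ is rational.
\end{thm}

\begin{thm}[Bacher]\label{thmalg}
For a field $\K\subset\overline{\F}_p$ and $A\in\m$, these conditions are
equivalent:

(i) $A$ is algebraic.

(ii) ${\exp}_!(A)$ is algebraic.
\end{thm}

The implications (i)$\Rightarrow$(ii) were conjectured, in another notation,
in \cite{B1}. The only earlier proof known to us is that of \cite{B2}. It
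deduces (ii)$\Rightarrow$(i) from Fliess's results \cite{Fl} on shuffle
products of rational and algebraic series. The hardest implication is
(i)$\Rightarrow$(ii) in Theorem~\ref{thmalg}. For this, Bacher proves a
congruence for numbers of set partitions, infers that ${\exp}_!$ commutes with
the substitution $X\mapsto X^p$, and then follows the subsequences of
coefficients of ${\exp}_!(A)$, one base-$p$ digit at a time, inside algebras
spanned by two finite groups. (One identity used there needs a correction; see
Remark~\ref{remcorr}.)

The proof below needs none of these steps. Put $E={\exp}_!(A)$ and let
$E_{0,f}$ be the series formed with every $p^f$-th coefficient of $E$. We do
not compute $E_{0,f}$. We only observe that the formula for the $p^f$-th
derivative of $E$ turns into a differential equation of order one for
$E_{0,f}$. If $A$ is algebraic, finitely many equations occur, and each has a
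single solution with constant term $1$.

This observation is the new ingredient. From \cite{B2} we keep the use of
Christol's theorem, the elementary properties of the shuffle algebra, and the
idea of confining the derivatives of $E$ to the multiples of $E$ by a finite
algebra. In particular our proof of Theorem~\ref{thmrat} is a streamlined form
of Bacher's. Existence and uniqueness for linear differential equations in the
shuffle algebra, also called the ring of Hurwitz series, are well known; see
\cite{KP} or \cite[Section 3]{BCS}. Apart from Christol's theorem, everything
needed for Theorems~\ref{thmrat} and~\ref{thmalg} is proved here.

Both theorems have effective forms. For $C=\sum_{n\ge0}\gamma_nX^n$ and
integers $k,f\ge0$, put
$$\tau C=\sum_{n\ge0}\gamma_{n+1}X^n,\qquad
\sigma C=\sum_{n\ge0}\gamma_{pn}X^n,\qquad
C_{k,f}=\sigma^f\tau^kC=\sum_{n\ge0}\gamma_{k+np^f}X^n.$$
Let $\|C\|$ be the dimension of the span of $C,\tau C,\tau^2C,\dots$. By
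Kronecker's classical theorem on Hankel matrices, this is
$\max(1+\deg g,\deg h)$ if $C$ is a reduced fraction $g/h$. Let $\kappa(C)$ be
the dimension of the span $\mathcal K(C)$ of all $C_{k,f}$ with $0\le k<p^f$.

\begin{thm}\label{thmrateff}
If $A\in X\F_q[[X]]$ is rational, where $q=p^e$, and $E={\exp}_!(A)$, then
$$\|E\|\le p^{\|A\|}\qquad\text{and}\qquad\|A\|\le1+\|E\|^p.$$
\end{thm}

\begin{thm}\label{thmalgeff}
If $A\in X\F_q[[X]]$ is algebraic and non-zero, where $q=p^e$, and
$E={\exp}_!(A)$, then
$$\kappa(E)\le(pq)^{\kappa(A)}\qquad\text{and}\qquad
\kappa(A)\le1+2\kappa(E)^p.$$
\end{thm}

The corresponding four bounds in \cite[Theorems 1.5 and 1.6]{B2} are
$$p^{q^{\|A\|}},\qquad 1+\|E\|^p,\qquad q^{\kappa(A)-1}p^{q^{\kappa(A)}},
\qquad 1+4\kappa(E)^p.$$
They follow from ours. For the third one, note that
$e+\kappa\le e\kappa+1\le q^\kappa$ when $\kappa\ge1$.

Sections~\ref{seccrit}--\ref{secexp} collect standard facts.
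Theorems~\ref{thmrat} and~\ref{thmalg} are proved in Section~\ref{secproofs}.
The last two sections are complements: Section~\ref{seceff} establishes the
bounds, and Section~\ref{secnc} recovers Bacher's extension to non-commuting
variables.

\section{Criteria for rationality and algebraicity}\label{seccrit}

In this section, both properties are expressed as the finiteness of a set of
series. We quote Christol's theorem \cite{Ch,CKMR}; see also
\cite[Theorems 6.6.2 and 12.2.5]{AS}.

\begin{thm}[Christol]\label{christol}
Let $q$ be a power of $p$. A series $C\in\F_q[[X]]$ is algebraic over
$\F_q(X)$ if and only if the set $\{C_{k,f}: f\ge0,\ 0\le k<p^f\}$ is finite.
\end{thm}

We shall also use the index $k=p^f$, for which
\begin{equation}\label{boundary}
C_{p^f,f}=\tau(C_{0,f}).
\end{equation}

\begin{prop}\label{crit}
Let $\K\subset\overline{\F}_p$. The coefficients of an algebraic series in
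$\K[[X]]$ generate a finite field. If the coefficients of $C\in\K[[X]]$
generate a finite field, then:

(i) $C$ is rational if and only if $\{\tau^kC:k\ge1\}$ is finite;

(ii) $C$ is algebraic if and only if $\{C_{k,f}:f\ge0,\ 1\le k\le p^f\}$ is
finite.
\end{prop}

\begin{proof}
Being algebraic over $\K(X)$ is the same as being algebraic over $\F_p(X)$.
Raising all coefficients to the $p$-th power permutes the finitely many roots
in $\overline{\F}_p[[X]]$ of a non-zero polynomial over $\F_p[X]$. Some iterate
of this map therefore fixes each root, which proves the first assertion.

A sequence with finitely many values satisfies a linear recurrence exactly
when it is ultimately periodic. This gives (i). Assertion (ii) is
Theorem~\ref{christol} for the series $\tau C=(C-C(0))/X$.
\end{proof}

\section{The shuffle algebra in characteristic $p$}\label{secshuffle}

Let $\K$ have characteristic $p$. The product (\ref{shuffle}) makes $\K[[X]]$ a
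commutative and associative $\K$-algebra with unit $1$. \emph{From now on,
products, powers and inverses of series, as well as subalgebras, are taken in
this algebra.} We write $BC$ for $B\sh C$, and $\K[C_1,\dots,C_n]$ for the
unital subalgebra generated by $C_1,\dots,C_n$. The symbol $X^n$ in an
expansion $\sum\gamma_nX^n$ keeps its usual meaning.

\begin{prop}\label{operators}
The map $\tau$ is a derivation with kernel $\K$, and $\sigma$ is a
$\K$-algebra endomorphism.
\end{prop}

\begin{proof}
The kernel of $\tau$ is clear, and the Leibniz rule follows from
(\ref{shuffle}) and $\binom{n+1}j=\binom n{j-1}+\binom nj$. The identity
$(1+T)^{pn}=(1+T^p)^n$ between ordinary polynomials over $\F_p$ shows that,
modulo $p$, we have $\binom{pn}{pi}\equiv\binom ni$, and $\binom{pn}j\equiv0$
if $p\nmid j$. By (\ref{shuffle}), $\sigma(BC)=\sigma(B)\sigma(C)$.
\end{proof}

\begin{prop}\label{finite}
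Every series $C$ satisfies $C^p=C(0)^p$. Hence the elements of $1+\m$ are
invertible, and $\dim\K[C_1,\dots,C_n]\le p^n$. If $\K$ is finite, a set of
series is finite if and only if it generates a finite subalgebra.
\end{prop}

\begin{proof}
Since $\tau(C^p)=pC^{p-1}\tau C=0$, the series $C^p$ equals its constant term.
Thus $\K[C_1,\dots,C_n]$ is spanned by the monomials with all exponents less
than $p$.
\end{proof}

\section{The differential equation of the exponential}\label{secexp}

Differentiating (\ref{defexp}) over $\mathbb Q[\alpha_1,\alpha_2,\dots]$ gives
$$\varepsilon_0=1,\qquad
\varepsilon_{n+1}=\sum_{j=0}^n\binom nj\alpha_{j+1}\varepsilon_{n-j}.$$
By induction,
$\varepsilon_{n+1}\in\alpha_{n+1}+\mathbb Z[\alpha_1,\dots,\alpha_n]$. So
${\exp}_!$ is defined and bijective over every field, and the coefficients of
$A\in\m$ and of $E={\exp}_!(A)$ generate the same subfield. The recursion says
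precisely that
\begin{equation}\label{ode}
\tau E=(\tau A)\,E.
\end{equation}

\begin{prop}\label{unique}
For $U\in\K[[X]]$, the equation $\tau Y=UY$ has exactly one solution $Y$ in
$1+\m$.
\end{prop}

\begin{proof}
The equation prescribes each non-constant coefficient of $Y$ in terms of the
preceding ones.
\end{proof}

Set $M_k=E^{-1}\tau^kE$ for $k\ge0$. These series are related to the $\tau^kA$
by the classical recursion between moments and cumulants, which has the
following consequence.

\begin{prop}\label{same}
For all $n\ge0$ we have $\K[\tau A,\dots,\tau^nA]=\K[M_1,\dots,M_n]$.
\end{prop}

\begin{proof}
Apply $\tau^n$ to (\ref{ode}) and divide by $E$. The Leibniz rule gives
$$M_{n+1}-\tau^{n+1}A=\sum_{j=0}^{n-1}\binom nj(\tau^{j+1}A)\,M_{n-j}.$$
If the two algebras agree for $n$, they contain the right-hand side, so they
agree for $n+1$.
\end{proof}

\section{Proofs}\label{secproofs}

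Let $A\in\m$ and $E={\exp}_!(A)$. If one of these series is rational or
algebraic, both have their coefficients in a finite field, by
Proposition~\ref{crit} and Section~\ref{secexp}. The criteria of
Proposition~\ref{crit} do not involve $\K$, so we may assume that $\K$ is
finite.

\begin{proof}[Proof of Theorem~\ref{thmrat}]
The sets $\{\tau^kA:k\ge1\}$ and $\{M_k:k\ge1\}$ generate the same subalgebra
by Proposition~\ref{same}. By Proposition~\ref{finite}, one is finite if and
only if the other is. Multiplication by $E$ maps the second bijectively onto
$\{\tau^kE:k\ge1\}$. Now apply Proposition~\ref{crit}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmalg}]
For each $f\ge0$, apply the endomorphism $\sigma^f$ to Proposition~\ref{same}
with $n=p^f$. This shows that the sets
$$\{A_{k,f}:f\ge0,\ 1\le k\le p^f\}\quad\text{and}\quad
\mathcal M=\{\sigma^fM_k:f\ge0,\ 1\le k\le p^f\}$$
generate the same subalgebra. By Propositions~\ref{crit}(ii) and~\ref{finite},
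$A$ is algebraic if and only if $\mathcal M$ is finite. Applying $\sigma^f$ to
$\tau^kE=M_kE$ gives
\begin{equation}\label{key}
E_{k,f}=(\sigma^fM_k)\,E_{0,f}.
\end{equation}

If $E$ is algebraic, the series $E_{k,f}$ with $0\le k\le p^f$ are finite in
number, by Theorem~\ref{christol} and (\ref{boundary}). Since
$E_{0,f}\in1+\m$ is invertible, (\ref{key}) shows that $\mathcal M$ is finite.

Conversely, let $\mathcal M$ be finite. By (\ref{boundary}), the case $k=p^f$
of (\ref{key}) reads
$$\tau(E_{0,f})=U\,E_{0,f}\qquad\text{with }U\in\mathcal M.$$
By Proposition~\ref{unique}, $E_{0,f}$ takes at most $|\mathcal M|$ values as
$f$ varies. By (\ref{key}), the $E_{k,f}$ with $1\le k\le p^f$ take at most
$|\mathcal M|^2$ values. So $E$ is algebraic by Proposition~\ref{crit}(ii).
\end{proof}

\section{The effective bounds}\label{seceff}

We now count dimensions. These are unchanged by extension of scalars, so we
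take $\K=\F_q$. For subspaces $V,W$ of the shuffle algebra, $VW$ denotes the
span of the products of an element of $V$ by an element of $W$, and $W^n$ is
defined likewise. Since $E^p=1$, equation (\ref{ode}) gives
$\tau A=E^{p-1}\tau E$. By the Leibniz rule,
\begin{equation}\label{log}
\tau^kA\in(\K E+\K\tau E+\dots+\K\tau^kE)^p\qquad(k\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmrateff}]
The series $\tau^kA$ generate an algebra of dimension at most $p^{\|A\|}$. It
contains every $M_k=E^{-1}\tau^kE$, whence the first bound. By (\ref{log}), the
$\tau^kA$ with $k\ge1$ span a space of dimension at most $\|E\|^p$, whence the
second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmalgeff}]
We first make the differential equation of $E_{0,f}$ explicit. In
characteristic $p$ the map $D=\tau^{p^f}$ is a derivation. As it commutes with
$\tau$,
$$\tau(E^{-1}DE)=D(E^{-1}\tau E)=\tau(DA).$$
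Thus $M_{p^f}=\tau^{p^f}A+c_f$ with $c_f\in\F_q$. (For $f=1$ this is a form of
Jacobson's formula for the $p$-curvature; see \cite[Theorem 3.12]{BCR}.) By
(\ref{boundary}) and (\ref{key}),
\begin{equation}\label{explicit}
\tau(E_{0,f})=\big(\tau(A_{0,f})+c_f\big)\,E_{0,f}.
\end{equation}

Every coefficient of $A\ne0$ is the constant term of an element of
$\mathcal K(A)$. So $\mathcal K(A)\cap\m$ is a hyperplane of $\mathcal K(A)$,
and it contains all $A_{0,f}$. There are thus at most $q^{\kappa(A)}$ pairs
$(A_{0,f},c_f)$, hence at most $q^{\kappa(A)}$ series $E_{0,f}$. For
$0\le k<p^f$, Proposition~\ref{same} places $\sigma^fM_k$ in the algebra
generated by $\mathcal K(A)$, which has dimension at most $p^{\kappa(A)}$. The
first bound follows from (\ref{key}).

For the second, let $W=\mathcal K(E)$. Applying $\sigma^f$ to (\ref{log}) gives
$A_{k,f}\in W^p$ for $1\le k<p^f$. By (\ref{explicit}),
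$$\tau(A_{0,f})=E_{0,f}^{\,p-1}\,\tau(E_{0,f})-c_f\in W^{p-1}\tau(W)+\K.$$
Since $\tau$ is injective on $\m$, we obtain
\[\kappa(A)\le\dim W^p+\dim\big(W^{p-1}\tau(W)\big)+1\le1+2\kappa(E)^p.
\qedhere\]
\end{proof}

\begin{rem}\label{remcorr}
Equation (\ref{explicit}) means that
$({\exp}_!A)_{0,f}={\exp}_!(A_{0,f}+c_fX)$. In the arXiv version of \cite{B2},
this identity appears after Corollary 7.5 without the term $c_fX$. The term is
needed: for $A=X$ we have $A_{0,1}=0$, whereas
$E_{0,1}=E=\sum_{n\ge0}X^n$. As shown above, the main theorems and the bounds
of \cite{B2} remain valid.
\end{rem}

\section{Series in non-commuting variables}\label{secnc}

Let $\mathcal X$ be a finite alphabet and $\K$ a field of characteristic $p$.
Write $(C,w)$ for the coefficient of a word $w$ in
$C\in\K\dlangle\mathcal X\drangle$, and put $\rho_xC=\sum_w(C,wx)\,w$ for
$x\in\mathcal X$. Let $\overline C$ be the smallest subspace containing $C$ and
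stable under all $\rho_x$. By Sch\"utzenberger's theorem (see \cite{BR}), $C$
is rational if and only if $\overline C$ has finite dimension.

The shuffle product on $\K\dlangle\mathcal X\drangle$ is commutative and
associative. Its recursive definition says that constant terms multiply and
that every $\rho_x$ is a derivation. Only constants are killed by all the
$\rho_x$, so Proposition~\ref{finite} holds with the same proof. If $A$ has
constant term $0$ and its other coefficients are indeterminates over
$\mathbb Q$, then $E=\sum_{n\ge0}A^n/n!$ satisfies
$$(E,1)=1,\qquad\rho_xE=(\rho_xA)\,E\quad(x\in\mathcal X).$$
This recursion on the length of words shows that the coefficients of $E$ are
integer polynomials in those of $A$. Evaluating them defines ${\exp}_!(A)$ over
$\K$, and the same equations hold there.

The following statement contains \cite[Theorem 10.1]{B2}.

\begin{thm}
Let $A\in\K\dlangle\mathcal X\drangle$ have constant term $0$, and let
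$E={\exp}_!(A)$. Then $A$ is rational if and only if $E$ is, and in this case
$$\dim\overline E\le p^{\dim\overline A}\qquad\text{and}\qquad
\dim\overline A\le1+(\dim\overline E)^p.$$
\end{thm}

\begin{proof}
If $A$ is rational, the shuffle subalgebra $S$ generated by $\overline A$ has
dimension at most $p^{\dim\overline A}$ and is stable under the derivations
$\rho_x$. So is $SE$, because $\rho_xE=(\rho_xA)E$. Hence
$\overline E\subset SE$.

If $E$ is rational, the space $(\overline E)^p$ has dimension at most
$(\dim\overline E)^p$, is stable under the $\rho_x$, and contains every
$\rho_xA=E^{p-1}\rho_xE$. Hence $\overline A\subset\K A+(\overline E)^p$.
\end{proof}

\end{document}
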